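\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\diam{{\rm diam}}

\begin{document}
\title{Capturing an Evader in Polygonal Environments:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evader moves through a polygon with holes, in full view of a team of pursuers who are
no faster than it is. How large must the team be to catch it? Klein and Suri showed that
three pursuers succeed within $O(n\cdot\diam(P)^2)$ moves in every polygon $P$ with $n$
vertices. We give a short, self-contained proof of this theorem, including the time bound.
The pursuers repeat a single step: one of them takes control of a shortest path, possibly
with a triangle attached to its end. Each step lowers the \emph{sum of the angles} of the
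evader's region by at least $\pi$. The proof needs no general position assumption, no
minimum feature size, and no separate endgame.
\end{abstract}

\section{Introduction}

In Rado's Lion-and-Man problem, a lion chases an equally fast man around a closed arena.
When the two move in turns, the lion wins by staying between the man and a fixed
center~\cite{sgall}. Obstacles change the outcome, because the man can circle a large one
forever. It is therefore surprising that three pursuers suffice in a polygon with any
number of holes. This was proved by Klein and Suri~\cite{ks} and by Bhadauria and
Isler~\cite{bi}.

These proofs follow the plan of Aigner and Fromme~\cite{af} for planar graphs. Two pursuers
confine the evader by guarding two paths, and the third guards a new path that releases one
of them. In a polygon this plan meets two difficulties. First, the new shortest path may
run along the boundary of the evader's region and cut off nothing. Second, shortest paths
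inside that region may be much longer than the diameter of the polygon, which complicates
the time bound.

\subsection{Our Contribution}

We give a proof with one invariant, one measure of progress, and two cases. The outer
boundary of the evader's region is divided into two sides. If both sides have a convex
corner, a shortest path separates these corners. If one side has none, that side is already
a shortest path, and a single pursuer can guard it together with a triangle at its end.
In both cases the angle sum of the region drops.

The earlier proofs use second and third shortest paths~\cite{ks}, or homotopy classes and a
classification of regions and obstacles~\cite{bc}, and they finish with a capture theorem
for simply connected domains. None of this is needed here. Apart from three textbook facts
about polygons, stated in Section~\ref{sec:regions}, we use only the Jordan curve theorem.

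For the time bound, Klein and Suri control path lengths by rescaling the unit of length.
That unit is also the speed of the players, so we argue differently. Taking control of a
path is slow only while the evader runs away from the start of the path, and these delays
telescope. Section~\ref{sec:lower}, which is independent of the rest, proves the matching
lower bound for completeness.

\subsection{Related Work}

The papers~\cite{bi,ks} have a joint journal version~\cite{bkis}, which presents a minimal
path strategy and a shortest path strategy. Beveridge and Cai~\cite{bc} extend the latter
to domains with piecewise analytic boundary. These are the proofs closest to ours, and like
them we compute shortest paths inside the evader's current region. Beveridge and Cai also
state the sharper time bound $O(h\cdot\diam(P)+\diam(P)^2)$ for $h$ holes, by charging each
guarded path the diameter of the whole domain. We do not claim that bound.

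Several of our tools are borrowed, although we prove what we use. Guarding a path by
matching the evader's distance from one end is due to Aigner and Fromme~\cite{af}, and to
\cite{bi,ks} in polygons. Ames et al.~\cite{ames} guard a subregion through a map that is
the identity on it and a path projection elsewhere. Our chase inside a triangle is the
classical lion's move~\cite{sgall}, and it plays the role of the eviction step
of~\cite{ks}. The observation that two sides without convex corners cannot enclose a region
appears in~\cite{bc}. What we believe to be new is the two-case choice of the guarded set,
the angle sum as a measure of progress, and the telescoping time analysis.

\section{The Problem Formulation}

The environment is a closed polygon $P$ with $n$ vertices and $h$ holes, bounded by $h+1$
disjoint simple closed curves. We write $d(x,y)$ for the shortest path distance in $P$,
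$|xy|$ for the Euclidean distance, and $\diam(P)$ for the largest value of $d$ between two
vertices. The pursuers $p_1,p_2,p_3$ are placed first, and then the evader $e$. In each
\emph{round} the evader moves a distance of at most one within $P$, and then every pursuer
does the same. All positions are known to everyone. The evader is \emph{captured} when a
pursuer occupies its exact position.

Let $D$ be the largest distance between any two points of $P$, rounded up to an integer.
If $D=1$, capture takes one round. Otherwise $D\le 6\,\diam(P)$, because a triangulation
shows that every point is within $\diam(P)$ of a vertex. It thus suffices to capture the
evader in $O(nD^2)$ rounds.

\subsection{The High Level Strategy}

The pursuit runs in phases. At the start of a phase, two pursuers confine the evader to a
region, and each is responsible for one side of its outer boundary. The third pursuer takes
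control of a set that we call a \emph{broom} (Lemma~\ref{lem:catch}). If the evader is then
in the broom, it is captured. If not, it lies in a piece of the region that again needs
only two guards (Lemma~\ref{lem:cut}). For a suitable broom, this piece has a smaller angle
sum (Lemma~\ref{lem:shrink}).

\subsection{Regions and Shortest Paths}\label{sec:regions}

A \emph{region} $R$ is one of the pieces obtained by cutting $P$ along finitely many
segments. Precisely, delete the segments, take a component of what remains, and complete it
in its shortest path metric $d_R$. The points added by the completion are the \emph{exits}
of $R$. Where the boundary of the piece touches itself, each angular sector gets its own
copy of the touching point, so a path in $R$ cannot squeeze through. Thus $R$ is a disk with
holes, and it can be triangulated like any polygon. Its outer boundary cycle is its
\emph{rim}. We give a point of $R$ and its location in $P$ the same name, so $d\le d_R$.

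A boundary point is \emph{convex}, \emph{flat} or \emph{reflex} according as the angle of
$R$ there is less than, equal to, or greater than $\pi$. We use three standard facts.

\begin{itemize}
\item[(F1)] A shortest path in $R$ is simple and polygonal. Between its endpoints it visits
no convex point, and it bends, joins the boundary or leaves the boundary only at reflex
points.
\item[(F2)] The rim has at least three convex points. If $R$ has $k$ holes, the angles at
any $m$ boundary points that include all the non-flat ones sum to $(m+2k-2)\pi$.
\item[(F3)] In a region without holes, every locally shortest path is a shortest path.
\end{itemize}

The first follows by local shortcutting. The second holds because the turning angles, each
less than $\pi$, sum to $2\pi$ on the rim and to $-2\pi$ on each hole. The third is the
familiar property of simple polygons. It holds for any tree of Euclidean triangles glued
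along edges~\cite[II.11.1 and II.1.4]{bh}.

\section{Proof of Sufficiency of 3 Pursuers}

We first describe how a pursuer guards a set of points, and then state the invariant.

\begin{definition}[Projection]
A \emph{projection} on a region $R$ is a map $\rho:R\to P$ with
$d(\rho(x),\rho(y))\le d_R(x,y)$ for all $x,y$. A pursuer that ends every round at
$\rho(e)$ \emph{guards} all points $x$ with $\rho(x)=x$.
\end{definition}

\begin{lemma}\label{lem:guard}
Suppose a pursuer is at $\rho(e)$, and the evader moves from a non-exit point $e\in R$ to
$e'$. If the evader's route meets no exit, the pursuer can move to $\rho(e')$. If the first
exit on the route is fixed by $\rho$, the pursuer can capture the evader.
\end{lemma}

\begin{proof}
In the first case $d(\rho(e),\rho(e'))\le d_R(e,e')\le 1$. In the second case, let $x$ be
that exit. Then $d(\rho(e),e')\le d(\rho(e),\rho(x))+d(x,e')\le d_R(e,x)+d(x,e')\le 1$.
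\end{proof}

\begin{definition}[Trap]
A \emph{trap} $(R,u,v)$ consists of a region $R$, with the evader at a non-exit point, and
two distinct \emph{anchors} $u,v$ that divide the rim into two closed arcs, called
\emph{sides}. One pursuer is assigned to each side, and every exit must lie on a side whose
pursuer guards it. The \emph{vertices} of the trap are its anchors and its non-flat
boundary points. Its \emph{weight} is the sum of the angles at its vertices, divided
by $\pi$.
\end{definition}

By (F2), the weight is a positive integer. Since all exits are on the rim, the holes of $R$
are holes of $P$, and filling them in gives a region $S$ without holes. We write
$f(x)=d_R(u,x)$.

By Lemma~\ref{lem:guard}, the two guards can maintain a trap, and an evader that touches an
exit is captured in the same round. Standing still instead would make the game no shorter,
so we assume from now on that the evader never touches an exit.

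\subsection{Guarding a Broom}

\begin{definition}[Broom]
A \emph{broom} in a trap $(R,u,v)$ is a set $K=\Pi\cup\Delta$ containing $v$, of the
following form. The path $\Pi$ is a shortest path in $R$ from $u$ to another rim point $z$,
and it ends with a segment $az$. The \emph{head} $\Delta$ is either this segment or a
triangle that this segment cuts off from $R$, and
\begin{equation}\label{eq:head}
f(x)=f(a)+|ax| \qquad\text{for all } x\in\Delta .
\end{equation}
The subpath $\Pi(u,a)$, which may be a single point, is the \emph{handle}.
\end{definition}

See Figure~\ref{fig:broom}. By~\eqref{eq:head}, the handle meets the head only at $a$.
Define $\rho(x)=x$ for $x\in\Delta$. For every other $x\in R$, let $\rho(x)$ be the point of
$\Pi$ at distance $\min\{f(x),f(z)\}$ from $u$ along $\Pi$. Neither rule increases
distances, the two rules agree on $az$, and every path that leaves $\Delta$ meets $az$.
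Hence $\rho(x)$ and $\rho(y)$ are always joined \emph{within $K$} by a path of length at
most $d_R(x,y)$. In particular $\rho$ is a projection, and it fixes every point of $K$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.25]
\fill[gray!20] (3,0.9)--(5.5,-0.3)--(5.82,0.7)--cycle;
\draw (0,0)--(1.5,0.8)--(3,0.9)--(5.5,-0.3)--(6.3,2.2)--(3.5,3)--(0,2.6)--cycle;
\draw[fill=gray!75] (4.41,0.8)--(5,1.7)--(3.9,1.7)--cycle;
\draw[fill=gray!75] (1.3,1.6)--(2.2,1.6)--(1.8,2.3)--cycle;
\draw[ultra thick] (0,0)--(1.5,0.8)--(3,0.9)--(5.82,0.7);
\fill (0,0) circle (1.8pt) node[below left] {$u$};
\fill (3,0.9) circle (1.8pt) node[below left] {$a$};
\fill (5.5,-0.3) circle (1.8pt) node[below] {$c=v$};
\fill (5.82,0.7) circle (1.8pt) node[right] {$z$};
\fill (6.3,2.2) circle (1.8pt) node[right] {$b$};
\node at (5,0.35) {$\Delta$};
\node at (0.7,0.7) {$\Pi$};
\end{tikzpicture}
\end{center}
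\caption{A broom, as built in Case 2 of Lemma~\ref{lem:shrink}. Here the point $z$ has
moved from $c$ toward $b$ until the segment $az$ touches a hole.}
\label{fig:broom}
\end{figure}

\begin{lemma}\label{lem:catch}
Let $K$ be a broom, and let $f_t$ be the value of $f(e)$ after $t$ rounds. From any
position, the free pursuer can reach $\rho(e)$ at the end of some round $N$ with
\[ N\;\le\; 8D^2+f_N-f_0 . \]
\end{lemma}

\begin{proof}
\emph{Along the handle.} Let $H(s)$ be the point of the handle at distance $s$ from $u$,
with $H(s)=u$ for $s<0$ and $H(s)=a$ for $s>f(a)$. Put $s_t=f_0-2D+t$. The pursuer spends
the first $D$ rounds going to $H(s_D)$ through $P$. Since $f(e)$ changes by at most one per
round, $f_D\ge s_D$. In each later round $t$, the pursuer moves to $H(s_t)$ as long as
$f_t>s_t$. As $f$ is bounded, there is a first round $T>D$ with $f_T\le s_T$. Since
$f_{T-1}\ge s_{T-1}$, we have $|f_T-s_{T-1}|\le1$. So in round $T$ the pursuer can move to
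$H(f_T)$, and
\begin{equation}\label{eq:handle}
T\;\le\; 2D+2+f_T-f_0 .
\end{equation}
If $f_T\le f(a)$, the pursuer is now at $\rho(e)$. Otherwise it is at $a$, and
$\rho(e)\in\Delta\setminus\{a\}$.

\emph{Inside the head.} The pursuer $p$ now stays on the segment from $a$ to $y=\rho(e)$.
Suppose $p\ne y$, and let the evader's move take $y$ to $y'$. If $d(p,y')\le1$, the pursuer
moves to $y'$ and is done. This is always the case when $y'\notin\Delta$, because a path in
$K$ from $y$ to $y'$ then passes through $a$, and $|pa|\le|ya|$.

Otherwise $y'\in\Delta$ and $|yy'|\le 1<|py'|$. Choose coordinates with $a=(0,0)$,
$p=(r,0)$ and $y$ on the positive first axis. The point $y'$ is closer to $y$ than to $p$,
so its first coordinate exceeds $r$. Its second coordinate lies in $[-1,1]$. Therefore the
point $q$ of the segment $ay'$ with first coordinate $r$ satisfies $|pq|\le1$. Between $q$
and $y'$ there is a point $p'$ with $|pp'|=1$, and the pursuer moves there within the
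convex set $\Delta$. The first coordinate of $p'$ is at least $r$, so
$|ap'|^2\ge|ap|^2+1$.

Since $|ap|\le D$, there are at most $D^2$ such moves. The pursuer thus reaches $\rho(e)$ in
a round $N\le T+D^2+1$, and $f_T\le f_N+D^2+1$. With~\eqref{eq:handle}, this gives
$N\le 2D^2+2D+4+f_N-f_0\le 8D^2+f_N-f_0$.
\end{proof}

\subsection{Geometric Structure of the Cut}

Suppose the free pursuer has reached $\rho(e)$. If $e\in K$, the evader is captured.
Otherwise, cut $R$ along $\Pi$ and let $R'$ be the piece containing the evader. Let $u'$ and
$v'$ be the first and last points of $\Pi$ on the boundary of $R'$. They are distinct,
because $R'$ borders $\Pi$ along at least one segment. We call the components of the rim of
$R$ minus $\Pi$ the \emph{rim arcs}.

\begin{lemma}\label{lem:cut}
The region $R'$ contains at most one rim arc, and $(R',u',v')$ is a trap. Each of its
vertices lies at a vertex of $(R,u,v)$ or at $z$.
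\end{lemma}

\begin{proof}
Suppose $R'$ contains a rim arc $B$, with ends $x,y\in\Pi$. The Jordan curve
$B\cup\Pi(x,y)$ bounds a closed disk $S'\subseteq S$ with no rim point in its interior. The
piece $R'$ lies in $S'$, since it could leave $S'$ only across $\Pi(x,y)$. So it contains no
other rim arc. Each component of $\Pi\setminus\Pi(x,y)$ avoids the Jordan curve and contains
a rim point, $u$ or $z$, and therefore lies outside $S'$. Hence the ends of $B$ are $u'$
and $v'$.

The old rim and $\Pi$ together form a connected set, so whatever part of them borders $R'$
belongs to the rim of $R'$. Every exit of $R'$ is either a point of $\Pi$ or an old exit on
$B$. The arc $B$ is the interior of one side of $(R',u',v')$. It avoids $u,v\in K$, so it
lies in the interior of one old side, and the pursuer of that side guards all its exits. The
exits on $\Pi$ lie on the other new side, and the pursuer at $\rho(e)$ guards them. If $R'$
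contains no rim arc, this last pursuer guards all the exits alone. Projections on $R$
remain projections on $R'$, because $d_R\le d_{R'}$. Thus $(R',u',v')$ is a trap.

Finally, consider a point of $\Pi$ that is neither an old vertex nor $z$. By (F1), near this
point $\Pi$ is straight, and runs either through the interior of $R$ or along its boundary.
If $R'$ touches the point, then $R'$ is flat there and touches $\Pi$ both before and after
it. So the point is not a new vertex. Away from $\Pi$, no angle changes.
\end{proof}

\subsection{Shrinking the Trap}

\begin{lemma}\label{lem:shrink}
Every trap, of weight $w$ say, has a broom for which every resulting trap $(R',u',v')$ has
weight less than $w$.
\end{lemma}

\begin{proof}
\emph{Case 1: each side has a convex point in its interior.} Let $\Pi$ be a shortest path in
$R$ from $u$ to $z=v$, and let the head be its last segment. By (F1), $\Pi$ avoids the two
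convex points, so they lie on different rim arcs. By Lemma~\ref{lem:cut}, $R'$ misses one
of them, and all its vertices lie at old vertices. Hence the weight drops.

\emph{Case 2: some side has no convex point in its interior.} Walk from $u$ along that side,
and onward along the rim if necessary, to the first convex point $c$ after $u$. By (F2),
$c\neq u$, and the walk includes $v$. Let $a$ be the last reflex point on the walk, or $u$
if there is none. Let $b$ be the next vertex after $c$. Then $ac$ and $cb$ are segments of
the rim. Slide a point $z$ from $c$ toward $b$, and stop as soon as
\begin{itemize}
\item[(i)] $z=b$, or
\item[(ii)] the open segment $az$ contains a reflex point, or
\item[(iii)] $a\ne u$ and the angle at $a$ outside the triangle $acz$ has decreased to $\pi$.
\end{itemize}
None of these holds for $z$ near $c$. No boundary edge crosses $ac$ or $cb$, so a first
contact of the moving open segment with the boundary, if it comes before (i), includes a
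reflex point. Hence, when we stop, $az$ cuts off from $R$ the triangle $\Delta=acz$.

For any $x\in\Delta$, consider the path that follows the walk from $u$ to $a$ and then goes
straight to $x$. It bends only on the rim, and at each bend it leaves an angle of at least
$\pi$ inside $S$. At $a$ this is ensured by (iii). The path is thus locally shortest in $S$.
By (F3) it is shortest in $S$, and hence in $R\subseteq S$. This proves~\eqref{eq:head}.
Taking $x=z$ gives a shortest path $\Pi$, and $\Pi\cup\Delta$ is a broom.

It remains to count angles. By Lemma~\ref{lem:cut}, the new weight comes from the angles of
$R$ at the old vertices and at $z$. These total $w\pi$ in case (i), and $(w+1)\pi$ otherwise.
The three corners of $\Delta$ remove $\pi$ from this total, which settles case (i). In case
(ii), $\Delta$ removes another $\pi$ at the reflex point. In case (iii), the remaining angle
$\pi$ at $a$ is lost as well: if it belongs to $R'$, then $R'$ is flat there and touches
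$\Pi$ before and after $a$, so $a$ is not a new vertex.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
In a polygon $P$ with $n$ vertices and any number of holes, three pursuers have a
deterministic strategy that captures the evader within $22nD^2$ rounds, and hence in
$O(n\cdot\diam(P)^2)$ moves.
\end{theorem}

\begin{proof}
The polygon $P$ has no exits, so with any two vertices of its outer boundary as anchors it
is a trap. Its weight is $w_1\le n+2h-2<2n$. In each phase, the free pursuer takes the broom
of Lemma~\ref{lem:shrink} and reaches $\rho(e)$ by Lemma~\ref{lem:catch}. This either
captures the evader or, by Lemma~\ref{lem:cut}, produces a new trap and frees a pursuer.
The weights $w_1>w_2>\cdots$ of the successive traps are positive integers, so the evader
is captured in some phase $m\le w_1$.

To count the rounds, let $\alpha_j$ and $\beta_j$ be the values of $f(e)$ at the start and
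at the end of phase $j$, measured in the trap of that phase. Put $\alpha_{m+1}=w_{m+1}=0$.
We claim that
\begin{equation}\label{eq:jump}
\beta_j-\alpha_{j+1}\;\le\;3D\,(w_j-w_{j+1}) \qquad (1\le j\le m).
\end{equation}
For $j<m$, suppose $\Pi$ has $k$ bends strictly between $u$ and $u'$. Each is a reflex
vertex that $R'$ does not touch, while $z$ adds at most $\pi$ to the angle sum. So
$w_{j+1}\le w_j+1-k$. Every segment in $P$ has length at most $D$, and
$d_R(u,e)\le d_R(u,u')+d_{R'}(u',e)$. Therefore
\[
\beta_j-\alpha_{j+1}\;\le\; d_R(u,u')\;\le\;(k+1)D\;\le\;(w_j-w_{j+1}+2)D
\;\le\;3D\,(w_j-w_{j+1}).
\]
For $j=m$, a shortest path from $u$ to $e$ has at most $w_m$ bends, so
$\beta_m\le(w_m+1)D\le 3Dw_m$. This proves~\eqref{eq:jump}. By Lemma~\ref{lem:catch}, and
since $\alpha_1\ge0$, the total number of rounds is at most
\[
\sum_{j=1}^m\bigl(8D^2+\beta_j-\alpha_j\bigr)
\;\le\; 8D^2m+\sum_{j=1}^m(\beta_j-\alpha_{j+1})
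\;\le\; 8D^2w_1+3Dw_1\;\le\;22nD^2. \qedhere
\]
\end{proof}

\section{Necessity of 3 Pursuers}\label{sec:lower}

As in~\cite{ks}, we thicken the dodecahedron graph into a polygon and use the evader's
strategy from~\cite{af}. We shape the junctions so that the pursuers gain nothing by cutting
corners.

\begin{theorem}
There is an infinite family of polygons with holes in which the evader escapes two pursuers
forever.
\end{theorem}

\begin{proof}
Fix a small $s>0$, and let $c_1c_2c_3$ be an equilateral triangle of side $s$ centered at
the origin. A \emph{room} is a copy of the closed hexagon with vertices
$c_1,2c_1,c_2,2c_2,c_3,2c_3$. Its edge from $c_i$ to $2c_i$ is a \emph{door}, with
\emph{post} $c_i$. Any two doors are at distance exactly $s$, attained inside the room by
the segment between their posts.

The dodecahedron graph is planar and $3$-regular, and has no cycle shorter than five. Draw
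it at a small scale, with a room $J_x$ for each node $x$. Draw each edge as a polygonal
curve $\gamma$ from post to post, perpendicular to both doors, and add zigzags until its
length is exactly $1-s$. At each bend of $\gamma$, erect a short segment along the bisector
of the outer angle. Thicken $\gamma$ into a thin corridor that ends at the two doors and has
these segments as cross-sections. Consecutive cross-sections, doors included, are separated
by the strip perpendicular to the edge of $\gamma$ between them. So every path through the
corridor has length at least $1-s$. The rooms and corridors form the polygon, and varying
the number of zigzags gives an infinite family.

Every point within distance one of a room $J_y$ lies in $J_y$, in a corridor at $y$, or in
a room adjacent to $J_y$. For two distinct neighbors of $x$, these sets meet only in $J_x$,
as the graph has no cycle of length three or four. Hence a pursuer outside $J_x$ is within
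distance one of at most one of the three neighboring rooms.

The evader starts at a post of a room that contains no pursuer. In each round it picks a
neighboring room at distance more than one from both pursuers, and reaches a post of that
room by a route of length at most $s+(1-s)=1$. After the pursuers move, its room again
contains no pursuer.
\end{proof}

\section{Closing Remarks}

We have shown that the three-pursuer theorem, with its $O(n\cdot\diam(P)^2)$ time bound,
follows from repeating one step that lowers the angle sum of the evader's region. Holes need
no separate treatment, and the final capture is simply a phase that ends with the evader in
the broom. The only quadratic cost is the chase inside a triangular head, and a faster way
to take control of such a triangle would be a natural route to a better bound.

\end{document}
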